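\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MT}{\mathcal T}

\begin{document}

\title{Pseudo-Gorenstein Hibi rings by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the characterization of pseudo-Gorenstein Hibi
rings due to Ene, Herzog, Hibi and Saeedi Madani. It starts from the defining
relations and consists of one application of inclusion--exclusion and one
induction. Neither the canonical module nor a reciprocity theorem is used.
Independently of this, we show that the levelness criterion stated by the same
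authors for regular planar lattices needs an additional condition, and we prove
the corrected criterion.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a finite distributive lattice, $P$ its poset of join-irreducible
elements, and $K[L]$ its Hibi ring over a field $K$. By \cite{H} this ring is
Cohen--Macaulay, and it is Gorenstein exactly when all maximal chains of $P$ are
equally long. Ene, Herzog, Hibi and Saeedi Madani \cite{EHHS} call a standard
graded Cohen--Macaulay algebra \emph{pseudo-Gorenstein} if the numerator of its
Hilbert series has leading coefficient $1$, or equivalently if the lowest nonzero
component of its canonical module has dimension one. Their main theorem
\cite[Theorem~2.1]{EHHS} says that $K[L]$ is pseudo-Gorenstein if and only if
every element of $P$ lies on a longest chain. In combinatorics this property is
known as the $\lambda$-chain condition, see \cite{EC1} and \cite{HM}.

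The argument in \cite{EHHS} is brief, but it begins with the basis of the
canonical module of $K[L]$ given by strictly order reversing functions. That basis
comes from the normality of $K[L]$ and the theorem of Danilov and Stanley
\cite[Theorem~6.3.5]{BH}. One may substitute Stanley's reciprocity theorem for
order polynomials \cite{S}. Either way, a duality theorem is used to turn the
question into one about strictly order reversing functions, and these are then
analyzed. The purpose of this note is to show that both steps can be omitted.

In Section~\ref{series} we sort the monomials of $K[L]$ according to the maximal
elements of $P$ that they miss. For the numerator $h_P$ of the Hilbert series this
gives
\[
h_P(t)=\sum_{\emptyset\neq A\subseteq\max(P)}(t-1)^{|A|-1}\,h_{P\setminus A}(t).
\]
All summands have a positive leading coefficient, so nothing cancels in the top
degree. In Section~\ref{pseudo} the theorem is read off from this by induction. No
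outside result is needed, and the Cohen--Macaulay property serves only to make the
word ``pseudo-Gorenstein'' applicable.

The sieve itself is classical, being M\"obius inversion in a distributive lattice
\cite[Section~3.9]{EC1}. Shareshian, Wright and Zhao \cite[Section~2.2]{SWZ} give
a recursion for the Eulerian polynomials of labeled posets, and its strictly
labeled case is equivalent to the formula above by reciprocity. Our contribution
is the observation that the formula, obtained directly, already decides the
pseudo-Gorenstein property.

Section~\ref{level} is not needed for this proof. It concerns the second
characterization in \cite{EHHS}. There it is shown that if $K[L]$ is level, then
$\height(x)+\depth(y)\leq\rank\hat P+1$ whenever $x$ covers $y$. An example of
Fink, reported in \cite{HKT}, shows that the converse fails in general. For regular
planar lattices the converse is asserted in \cite[Theorem~4.3]{EHHS}.
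Example~\ref{counter} shows that it fails there too, and Theorem~\ref{planar}
supplies the missing condition. All references to \cite{EHHS} are to the arXiv
version.

\section{The Hilbert series of a Hibi ring}
\label{series}

By Birkhoff's theorem we may regard $L$ as the lattice of poset ideals of $P$. Then
$K[L]$ has a generator of degree one for each poset ideal $\alpha$, and its
defining relations are $\alpha\beta=(\alpha\cap\beta)(\alpha\cup\beta)$. We allow
$P$ to be empty. The following count is due to Hibi \cite{H}, and we include its
proof.

\begin{Lemma}
\label{count}
The dimension of $K[L]_n$ is the number of order reversing functions
$v\colon P\to\{0,\ldots,n\}$.
\end{Lemma}

\begin{proof}
In a product of $n$ generators, replacing two incomparable factors by their
intersection and union increases the sum of the squared cardinalities of the
factors. Hence $K[L]_n$ is spanned by the products $\alpha_1\cdots\alpha_n$ with
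$\alpha_1\supseteq\cdots\supseteq\alpha_n$. These sequences correspond bijectively
to the functions $v$ by $\alpha_i=\{x: v(x)\geq i\}$. The products are linearly
independent, because the homomorphism $K[L]\to K[t_x:x\in P]$ with
$\alpha\mapsto\prod_{x\in\alpha}t_x$ sends them to the distinct monomials
$\prod_x t_x^{v(x)}$.
\end{proof}

Let $H_P(t)$ be the Hilbert series of $K[L]$, and put
$h_P(t)=(1-t)^{|P|+1}H_P(t)$. In particular $h_\emptyset=1$. We write $\max(P)$ for
the set of maximal elements of $P$.

\begin{Lemma}
\label{sieve}
If $P\neq\emptyset$, then
\begin{equation}
\label{recursion}
h_P(t)=\sum_{\emptyset\neq A\subseteq\max(P)}(t-1)^{|A|-1}\,h_{P\setminus A}(t).
\end{equation}
\end{Lemma}

\begin{proof}
Consider the functions $v$ of Lemma~\ref{count}. Those without a zero are counted
by $tH_P$, as one sees by subtracting $1$. The others are those which vanish at some
maximal element. For $A\subseteq\max(P)$, the functions vanishing on $A$ are the
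extensions by zero of the order reversing functions on $P\setminus A$, so they are
counted by $H_{P\setminus A}$. Inclusion--exclusion gives
\[
H_P-tH_P=\sum_{\emptyset\neq A\subseteq\max(P)}(-1)^{|A|-1}H_{P\setminus A}.
\]
Now multiply by $(1-t)^{|P|}$.
\end{proof}

It follows inductively that $h_P$ is an integer polynomial with $h_P(1)>0$. Thus
$h_P$ is the numerator of the Hilbert series in lowest terms. We denote its leading
coefficient by $c(P)$. By definition \cite[Section~1, (iii)]{EHHS}, the lattice $L$
is pseudo-Gorenstein if and only if $c(P)=1$.

\section{Pseudo-Gorenstein lattices}
\label{pseudo}

Let $\hat P$ arise from $P$ by adjoining a least element $-\infty$ and a greatest
element $\infty$. The length of a chain is one less than its cardinality. We write
$\rank\hat P$ for the greatest length of a chain in $\hat P$, and $\height(x)$ and
$\depth(x)$ for the greatest length of a chain in $\hat P$ with top $x$ and with
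bottom $x$, respectively.

Let $m(P)$ be the number of elements in a longest chain of $P$, and let $U(P)$ be
the union of all longest chains, with $m(\emptyset)=0$ and
$U(\emptyset)=\emptyset$. An element $x\in P$ belongs to $U(P)$ precisely when
$\depth(x)+\height(x)=\rank\hat P$.

\begin{Theorem}[{\cite[Theorem~2.1]{EHHS}}]
\label{main}
For a finite distributive lattice $L$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $L$ is pseudo-Gorenstein;
\item[(b)] $\depth(x)+\height(x)=\rank\hat P$ for every $x\in P$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We show by induction on $|P|$ that $\deg h_P=|P|-m(P)$, and that $c(P)\geq1$ with
equality if and only if $U(P)=P$. This is clear for $P=\emptyset$. Otherwise let
$M=\max(P)$, and let $T\subseteq M$ be the nonempty set of top elements of the
longest chains.

For $A\subseteq M$ we have $m(P\setminus A)=m(P)-1$ if $T\subseteq A$, and
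$m(P\setminus A)=m(P)$ if not. By induction, the summand of (\ref{recursion})
indexed by $A$ has degree $|P|-1-m(P\setminus A)$ and leading coefficient
$c(P\setminus A)\geq1$. Therefore $\deg h_P=|P|-m(P)$ and
\begin{equation}
\label{leading}
c(P)=\sum_{T\subseteq A\subseteq M}c(P\setminus A).
\end{equation}
So $c(P)\geq1$, with equality if and only if $T=M$ and $c(P\setminus M)=1$.

Every chain of $P\setminus M$ can be prolonged by an element of $M$. Hence the
longest chains of $P\setminus M$ are the longest chains of $P$ with their top
removed, and $U(P)=T\cup U(P\setminus M)$. So $U(P)=P$ if and only if $T=M$ and
$U(P\setminus M)=P\setminus M$. The induction hypothesis for $P\setminus M$
completes the proof.
\end{proof}

\begin{Remark}
The proof also recovers the known degree of $h_P$, which is the regularity of
$K[L]$ computed in \cite{EHS}. Moreover, the sum (\ref{leading}) has
$2^{|M\setminus T|}\geq1+|M\setminus T|$ terms, so that
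$c(P)\geq c(P\setminus M)+|M\setminus T|$. By induction we obtain the quantitative
statement $c(P)\geq1+|P\setminus U(P)|$.
\end{Remark}

\section{Level planar lattices}
\label{level}

The lattice $L$ is \emph{level} if the canonical module $\omega_L$ of $K[L]$ has all
its minimal generators in one degree. In this section we do use Hibi's description
of $\omega_L$ \cite{H}. Let $\MT(\hat P)$ be the set of strictly order reversing
functions $v\colon\hat P\to\ZZ$ with $v(\infty)=0$. Then $\omega_L$ has a monomial
basis indexed by $\MT(\hat P)$, the degree of $v$ is $v(-\infty)$, and multiplication
by a generator $\alpha$ of $K[L]$ adds the indicator function of
$\alpha\cup\{-\infty\}$. The least degree is $\rank\hat P$, attained by $v=\depth$.

We write $y\lessdot x$ if $x$ covers $y$, and call this cover \emph{tight} for $v$ if
$v(y)=v(x)+1$. A poset ideal $\beta$ of $\hat P$ with $-\infty\in\beta$ and
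$\infty\notin\beta$ is \emph{removable} if there is no tight cover $y\lessdot x$ with
$y\in\beta$ and $x\notin\beta$. This means that subtracting its indicator function
from $v$ leaves an element of $\MT(\hat P)$. Consequently $L$ is level if and only if
every $v\in\MT(\hat P)$ with $v(-\infty)>\rank\hat P$ has a removable ideal. Paths
that ascend along tight covers and descend along arbitrary ones obstruct
removability. This idea underlies the general criteria of Miyazaki \cite{M} and of
Haase, Kohl and Tsuchiya \cite{HKT}, as well as Fink's example, and we borrow it
from them.

Following \cite{EHHS}, we call $L$ \emph{regular planar} if $P$ is a disjoint union
of two maximal chains
\[
a_1<\cdots<a_m\quad\text{and}\quad b_1<\cdots<b_n,\qquad m\geq n,
\]
and in every such decomposition the smaller of two comparable elements has the
smaller index. Then $\height(a_i)=i$, $\height(b_j)=j$ and $\rank\hat P=m+1$. A cover
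in $P$ joining the two chains is a \emph{diagonal}. Theorem~4.3 of \cite{EHHS} asserts
that such a lattice is level if and only if
\begin{equation}
\label{inequality}
\height(x)+\depth(y)\leq\rank\hat P+1\quad\text{for all $y\lessdot x$ in $P$.}
\end{equation}

\begin{Example}
\label{counter}
Let $m=6$ and $n=5$, with diagonals $b_1\lessdot a_3$ and $a_4\lessdot b_5$, see
Figure~\ref{figure}. Only one maximal chain contains $b_2$. So the decomposition is
unique, and $L$ is regular planar with $\rank\hat P=7$. Inequality (\ref{inequality})
holds for the covers within a chain, since there $\height(x)=\height(y)+1$. For the
two diagonals it reads $3+5\leq8$ and $5+3\leq8$.

Let $v$ take the values shown in the figure, with $v(-\infty)=8$ and $v(\infty)=0$.
A removable ideal would have to contain, in turn,
\[
-\infty,\ a_1,\ a_2,\ a_3,\ b_1,\ b_2,\ b_3,\ b_4,\ b_5,\ a_4,\ a_5,\ a_6,\ \infty,
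\]
since each step either ascends along a tight cover or descends. This is impossible,
so $L$ is not level.

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=0.7]
\draw (0,1)--(0,6) (3,1)--(3,5) (3,1)--(0,3) (0,4)--(3,5);
\foreach \i/\val in {1/7,2/6,3/5,4/3,5/2,6/1}
 {\fill (0,\i) circle (3pt); \node[left] at (-0.1,\i) {$(\val)\ \ a_{\i}$};}
\foreach \j/\val in {1/6,2/5,3/4,4/3,5/2}
 {\fill (3,\j) circle (3pt); \node[right] at (3.1,\j) {$b_{\j}\ \ (\val)$};}
\end{tikzpicture}
\end{center}
\caption{The values of $v$ are in parentheses.}
\label{figure}
\end{figure}
\end{Example}

The gap in \cite{EHHS} is in the last step of the induction, where the function
called $v-v'$ is not checked to be order reversing along a diagonal ending at the top
of the shorter chain. It turns out that the configuration in the example is the only
further obstruction.

\begin{Theorem}
\label{planar}
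A regular planar lattice $L$ is level if and only if \textup{(\ref{inequality})}
holds and $P$ has no two diagonals $b_j\lessdot a_i$ and $a_k\lessdot b_l$ with
$j+1<i<k$.
\end{Theorem}

\begin{proof}
Every level lattice satisfies (\ref{inequality}) by \cite[Theorem~4.1]{EHHS}, so we
assume (\ref{inequality}) throughout. Put $a_0=b_0=-\infty$ and $a_{m+1}=\infty$. For
a cover $y\lessdot x$ in $\hat P$ let $g(y,x)=\height(x)-\height(y)-1\geq0$. We need
two facts.
\begin{enumerate}
\item[(i)] \emph{We have $g=0$, except possibly on covers $b_j\lessdot a_i$ with
$j\geq1$.} Indeed, for a diagonal $a_k\lessdot b_l$, inequality (\ref{inequality})
gives $l+(m+1-k)\leq m+2$, so $l=k+1$.
\item[(ii)] \emph{If $b_j\lessdot a_i$ and $b_l\lessdot a_k$ with $j,l\geq1$ and
$i<k\leq m+1$, then $g(b_j,a_i)\leq g(b_l,a_k)$.} Indeed, $j<l$, since otherwise
$b_l<a_i<a_k$. Thus $\depth(b_j)\geq(l-j)+1+(m+1-k)$, and (\ref{inequality}) gives
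$i-j\leq k-l$.
\end{enumerate}
The substitution $w=v(-\infty)-\height-v$ identifies $\MT(\hat P)$ with the set of
functions $w\colon\hat P\to\ZZ$ such that $w(-\infty)=0$ and
\begin{equation}
\label{slack}
w(y)\leq w(x)+g(y,x)\quad\text{for all $y\lessdot x$ in $\hat P$.}
\end{equation}
Equality in (\ref{slack}) means that the cover is tight, and
$w(\infty)=v(-\infty)-\rank\hat P$.

Suppose first that two diagonals as in the statement exist. Let $w$ be $0$ on
$a_0,\ldots,a_i,b_0,\ldots,b_{j-1}$, and $i-j-1>0$ elsewhere. The only cover
$y\lessdot x$ with $w(y)>w(x)$ is $b_j\lessdot a_i$, and there (\ref{slack}) holds. A
removable ideal would contain $a_0,\ldots,a_i$, then $b_j,\ldots,b_l$, and then
$a_k,\ldots,a_{m+1}$, which is impossible. Since $w(\infty)>0$, the lattice is not
level.

Suppose now that no such diagonals exist, and let $w(\infty)>0$. By (\ref{slack}),
$w$ is weakly increasing along $a_0,\ldots,a_{m+1}$ and along $b_0,\ldots,b_n$. Let
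$p\leq m$ be maximal with $w(a_p)=0$, let $j$ be maximal with $b_j\leq a_p$, and put
$\sigma=w(b_j)$. If $\sigma>0$, let $i\leq p$ be minimal with $b_j<a_i$. Then
$b_j\lessdot a_i$ is a diagonal and $\sigma\leq g(b_j,a_i)$ by (\ref{slack}), so that
$j+1<i$. We claim that
\[
\beta=\{a_0,\ldots,a_p\}\cup\{b_l: w(b_l)\leq\sigma\}
\]
is a removable ideal.

To see that $\beta$ is an ideal it suffices to look at the diagonals. If
$b_l\lessdot a_k\in\beta$, then $l\leq j$, and so $b_l\in\beta$. Let
$a_k\lessdot b_l\in\beta$. If $\sigma=0$, then $w(a_k)\leq w(b_l)=0$ by (i). If
$\sigma>0$, then $k\leq i$ by our hypothesis. In both cases $a_k\in\beta$.

Finally let $y\lessdot x$ with $y\in\beta$ and $x\notin\beta$. If $x=b_l$, then
$w(y)\leq\sigma<w(x)$. If $x=a_k$, then $k>p$ and $w(x)>0$. In this case either
$w(y)=0$, or $\sigma>0$ and $y=b_l$ for some $l\geq1$, and then
$w(y)\leq\sigma\leq g(b_j,a_i)\leq g(y,x)$ by (ii). Thus the inequality (\ref{slack})
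is always strict for such a cover, and $\beta$ is removable.
\end{proof}

\begin{thebibliography}{EHHS}

\bibitem[BH]{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, revised edition,
Cambridge University Press, 1998.

\bibitem[EHHS]{EHHS} V. Ene, J. Herzog, T. Hibi, S. Saeedi Madani, Pseudo-Gorenstein
and level Hibi rings, J. Algebra \textbf{431} (2015), 138--161; arXiv:1405.6963.

\bibitem[EHS]{EHS} V. Ene, J. Herzog, S. Saeedi Madani, A note on the regularity of
Hibi rings, Manuscripta Math. \textbf{148} (2015), 501--506.

\bibitem[HKT]{HKT} C. Haase, F. Kohl, A. Tsuchiya, Levelness of order polytopes,
arXiv:1805.02967.

\bibitem[H]{H} T. Hibi, Distributive lattices, affine semigroup rings and algebras
with straightening laws, in: \emph{Commutative Algebra and Combinatorics}, Adv. Stud.
Pure Math. \textbf{11}, North-Holland, 1987, 93--109.

\bibitem[HM]{HM} T. Hibi, S. Miyashita, The $\lambda$-chain condition for unit
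interval determinantal fiber rings, arXiv:2610.15971.

\bibitem[M]{M} M. Miyazaki, On the generators of the canonical module of a Hibi ring:
a criterion of level property and the degrees of generators, arXiv:1606.04380.

\bibitem[SWZ]{SWZ} J. Shareshian, D. Wright, W. Zhao, A new approach to order
polynomials of labeled posets and their generalizations, arXiv:math/0311426.

\bibitem[S1]{S} R. P. Stanley, \emph{Ordered structures and partitions}, Mem. Amer.
Math. Soc. \textbf{119}, 1972.

\bibitem[S2]{EC1} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol.~1, second
edition, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
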